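\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\seq}{\subseteq}
\newcommand{\kap}{\varkappa}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Kakeya sets of higher rank and sets with no full projection in $\F_q^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
How small can a set $K\seq\F_q^n$ be if every $r$-dimensional subspace has a
translate inside $K$? Dually, how large can a set be if no linear map takes it
onto $\F_q^{n-r}$? We show that for the smallest $K$, the quantity
$\ln(q^n/|K|)$ has order $(n-r)q^{1-r}$, with absolute constants. For $q=2$ we
find $|K|$ itself up to an absolute constant factor. For every $q\ge3$ we
construct Kakeya sets exponentially smaller than those coming from universal
sets. This answers two questions of Kopparty, Lev, Saraf, and Sudan.
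\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Kakeya set in a finite vector space contains a line in every direction. When
the dimension is fixed and the field is large, the smallest density of such a
set is known asymptotically \cite{D,DKSS,BC}. Much less is known when the
dimension grows and lines are replaced by flats.

Let $n,r\ge0$ be integers. A set $K\seq\F_q^n$ is a \emph{Kakeya set of rank
$r$} if every subspace of dimension at most $r$ has a translate contained in
$K$. We write $\kap_q(n,r)$ for the smallest size of such a set, and we measure
the saving over the whole space by
  $$ D_q(n,r):=\ln\frac{q^n}{\kap_q(n,r)}. $$
The limit
  $$ \delta_q(r):=\lim_{n\to\infty}\frac{D_q(n,r)}n $$
exists by Lemma~\ref{l:product} below.

The problem has a dual form. For $1\le c<n$, let $\beta_q(n,c)$ be the largest
size of a set $B\seq\F_q^n$ which is not mapped onto $\F_q^c$ by any linear map
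$\F_q^n\to\F_q^c$. A surjective linear map misses a value on $B$ exactly when
some coset of its kernel avoids $B$. Therefore
\begin{equation}\label{e:dual}
  \beta_q(n,c)=q^n-\kap_q(n,n-c).
\end{equation}

We obtain three main estimates. First, for every prime power $q$ and all
$n>r\ge1$,
\begin{equation}\label{e:main1}
  \frac1{18}\,(n-r)\,q^{1-r}\le D_q(n,r)\le 11\,(n-r)\,q^{1-r}.
\end{equation}
Second, for all $n,r\ge1$,
\begin{equation}\label{e:main2}
  2^{(1-2^{-r})n}\le\kap_2(n,r)\le128\cdot2^{(1-2^{-r})n}.
\end{equation}
Third, $q^r\delta_q(r)\ge(q-1)\ln2$ for all $q$ and $r\ge1$, and
\begin{equation}\label{e:main3}
  q-1-\ln q<q^r\delta_q(r)<q-1\qquad(r\ge2).
\end{equation}

Section~\ref{s:motivation} describes the earlier work and the questions that
these estimates answer. Section~\ref{s:basic} contains the direct-sum lemma and
the lower bound in \eqref{e:main2}, with their short proofs. The remaining
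non-existence result is stated in Section~\ref{s:summaryI}, and the
constructions in Section~\ref{s:summaryII}. Their proofs occupy
Sections~\ref{s:proofsI} and~\ref{s:proofsII}.

\section{Motivation and credits}\label{s:motivation}

Kakeya sets of higher rank were considered by Ellenberg, Oberlin, and Tao
\cite{EOT} and studied systematically by Kopparty, Lev, Saraf, and Sudan
\cite{KLSS}. By the polynomial method with multiplicities, it is shown in
\cite[Theorem~1]{KLSS} that for $n\ge r\ge1$ one has
$\kap_q(n,r)\ge(1+(q-1)q^{-r})^{-n}q^n$. Thus
\begin{equation}\label{e:KLSS}
  D_q(n,r)\le n\ln\big(1+(q-1)q^{-r}\big)<nq^{1-r}.
\end{equation}
This bound has since been used to construct thin lattice coverings
\cite{ORW,LL}.

In the other direction, a product construction in \cite{KLSS} gives
$D_q(n,r)=\Omega\big((n/r)q^{1-r}\big)$ for $n>r$. Another construction there
uses the universal sets of Alon, Bukh, and Sudakov \cite{ABS}, which contain a
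translate of \emph{every} set of $q^r$ points. It gives
\begin{equation}\label{e:universal}
  \delta_q(r)\ge q^{-r}\ln q.
\end{equation}
For large $n$, the better of the two falls short of \eqref{e:KLSS} by a factor
of order $\min\{r,q/\ln q\}$.

The paper \cite{KLSS} closes with two problems, on which we know of no later
progress for $r\ge2$.
\begin{itemize}
\item[(A)] For $r\ge2$ and growing $n$, either beat the universal set
construction or show that it is essentially best possible. The case $q=r=2$ is
singled out.
\item[(B)] Find the limit $\delta_q(r)$ explicitly, even for one pair
$(q,r)\ne(2,1)$.
\end{itemize}
We settle (A) for all $q$ and $r$: the exponent in \eqref{e:universal} is exact
for $q=2$, and for no other $q$. We answer (B) for all pairs $(2,r)$. For
$q\ge3$ we do not find the exact value of $\delta_q(r)$, but only its
asymptotic behavior as $q\to\infty$. In particular the pair $(3,1)$, also
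highlighted in \cite{KLSS}, remains open.

The idea behind our constructions comes from Blokhuis and Lev \cite{BL}, who
study sets containing a punctured flat through every point of $\F_2^n$. They
split the space into a direct sum of blocks and use a simplex code to make each
point of the punctured flat vanish on an equal share of the blocks. The set is
then a short union of small pieces, one for each position in the flat.
Vanishing blocks alone give only \eqref{e:universal} in our problem. We keep
the equal sharing and make two changes. A block may be \emph{compressed} at
many points of the flat instead of being annihilated at one. Also, a separate
group of coordinates may \emph{select} the blocks that are restricted at a
given point, which avoids the union.

Several other ingredients are borrowed. The use of $y^2+ty$ in Kakeya
constructions goes back to \cite{MT,SS}. Counting typical vectors and then
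taking a few random copies is a device used in \cite{KLSS}.
Lemma~\ref{l:interval} uses the minimal-span bases of trellis theory \cite{KS}.
The proof of Theorem~\ref{t:binary-lower} is the recursion familiar from
Szemer\'edi's cube lemma.

\section{Basic observations: products, direct sums, and the binary field}
\label{s:basic}

We begin with an observation from \cite{KLSS}.

\begin{lemma}\label{l:product}
We have $D_q(n_1+n_2,r)\ge D_q(n_1,r)+D_q(n_2,r)$.
\end{lemma}

\begin{proof}
A subspace of $\F_q^{n_1}\oplus\F_q^{n_2}$ lies in the product of its two
projections. Hence a product of Kakeya sets of rank $r$ is a Kakeya set of
rank $r$.
\end{proof}

It follows that $D_q(n,r)$ is non-decreasing in $n$ and, by Fekete's lemma,
that $\delta_q(r)$ exists.

Call a family $(K_u)_{u\in\F_q^j}$ of subsets of $\F_q^m$ a \emph{Kakeya
family} if for every linear map $Y\colon\F_q^j\to\F_q^m$ there is $x\in\F_q^m$
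with
  $$ x+Yu\in K_u\quad\text{for all }u\in\F_q^j. $$
The sets $K_u$ may have very different sizes. The next lemma, our form of the
construction of \cite{BL}, gives every point of an $r$-flat the benefit of all
of them.

\begin{lemma}\label{l:sum}
Let $0\le j\le r$, and let $(K_u)_{u\in\F_q^j}$ be a Kakeya family in $\F_q^m$.
If $n\ge q^rm$, then
  $$ D_q(n,r)\ge\sum_{u\in\F_q^j}\ln\frac{q^m}{|K_u|}-r\ln q. $$
\end{lemma}

\begin{proof}
By monotonicity we may assume $n=q^rm$. Write
$\F_q^n=\bigoplus_{a\in\F_q^r}V_a$, where each $V_a$ is a copy of $\F_q^m$, and
denote the components of a vector $z$ by $z_a$. Regard $\F_q^j$ as a subspace
of $\F_q^r$, and put
  $$ K:=\bigcup_{s\in\F_q^r}
        \{z\colon z_{s-u}\in K_u\text{ for all }u\in\F_q^j\}. $$
The density of $K$ is at most $q^r\prod_u(|K_u|/q^m)$.

A subspace of dimension at most $r$ is the image of a linear map
$Y\colon\F_q^r\to\F_q^n$, with components $Y_a$. For each $a$ choose
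$x'_a\in V_a$ with $x'_a+Y_au\in K_u$ for all $u\in\F_q^j$, and let
$x_a:=x'_a-Y_aa$. Then $(x+Ys)_a=x'_a+Y_a(s-a)$. For $a=s-u$ this vector lies
in $K_u$, so $x+Ys\in K$ for every $s\in\F_q^r$.
\end{proof}

Taking $j=0$ and $K_0=\{0\}$ recovers \eqref{e:universal}. Over the binary
field this exponent cannot be improved.

\begin{theorem}\label{t:binary-lower}
For all $n,r\ge0$ we have $\kap_2(n,r)\ge2^{(1-2^{-r})n}$. Consequently,
$\delta_2(r)=2^{-r}\ln2$.
\end{theorem}

\begin{proof}
We use induction on $r$. The case $r=0$ says that a Kakeya set is non-empty.
Let $K$ have rank $r\ge1$, and let $a\in\F_2^n$. If $\dim W\le r-1$, then
$x+W+\{0,a\}\seq K$ for some $x$, and so $x+W\seq K\cap(K+a)$. Thus
$K\cap(K+a)$ is a Kakeya set of rank $r-1$, and
  $$ |K|^2=\sum_{a\in\F_2^n}|K\cap(K+a)|\ge2^n\cdot2^{(1-2^{1-r})n}. $$
This proves the first assertion. The second follows on comparing it with
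\eqref{e:universal}.
\end{proof}

\section{Non-existence results: upper bounds for $D_q$ and $\beta_q$}
\label{s:summaryI}

When the flats have small co-dimension, the factor $n$ in \eqref{e:KLSS} is too
large. It can be replaced by a constant multiple of the co-dimension.

\begin{theorem}\label{t:upper}
For all $n>r\ge1$ we have
  $$ D_q(n,r)\le11\,(n-r)\,q^{1-r}. $$
Consequently, $\beta_q(n,c)\le11\,c\,q^{c+1}$ for $1\le c<n$.
\end{theorem}

Thus any set of more than $11cq^{c+1}$ points, in a space of any dimension, has
$\F_q^c$ as a linear image. For $q=2$, a bound of this order follows from the
work of Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos on linear hashing
\cite{ADMPT}.

\section{Constructions: lower bounds for $D_q$ and $\beta_q$}\label{s:summaryII}

For $q=2$, Lemma~\ref{l:sum} matches Theorem~\ref{t:binary-lower} up to a
factor $2^{r+1}$, most of which comes from the union over $s$. Selecting the
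block by a coloring removes the dependence on $r$.

\begin{theorem}\label{t:binary-upper}
For all $n\ge0$ and $r\ge1$ we have $\kap_2(n,r)\le128\cdot2^{(1-2^{-r})n}$.
\end{theorem}

Over larger fields it is better to compress the blocks. For a probability
distribution $\mu$ on $\F_q$, let $H(\mu):=-\sum_z\mu(z)\ln\mu(z)$. Given a
function $g\colon\F_q^j\to\F_q$ and a vector $u\in\F_q^j$, let $\mu_u$ be the
distribution of $g(y)+u\cdot y$ for uniformly random $y\in\F_q^j$. Put
  $$ \Delta(g):=\sum_{u\in\F_q^j}\big(\ln q-H(\mu_u)\big). $$

\begin{theorem}\label{t:entropy}
If $1\le j\le r$ and $g\colon\F_q^j\to\F_q$, then for $n\ge2$ we have
  $$ D_q(n,r)\ge\Delta(g)\,q^{-r}n-O_{q,r}(\ln n). $$
\end{theorem}

A linear function $g$ gives $\Delta(g)=\ln q$, which is \eqref{e:universal}
again. Quadratic forms do better.

\begin{corollary}\label{c:exponent}
For every $q$ and every $r\ge1$ we have
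\begin{equation}\label{e:square}
  q^r\delta_q(r)\ge(q-1)\ln2.
\end{equation}
If $r\ge2$, then also
\begin{equation}\label{e:norm}
  q^r\delta_q(r)\ge(q^2-1)\ln(1+1/q)-\ln q>q-1-\ln q.
\end{equation}
\end{corollary}

Since $2^{q-1}>q$ for $q\ge3$, estimate \eqref{e:square} beats
\eqref{e:universal} over every field except $\F_2$. Together with
Theorem~\ref{t:binary-lower}, this settles problem (A). Estimates
\eqref{e:norm} and \eqref{e:KLSS} give \eqref{e:main3}. Hence
  $$ \delta_q(r)=\Big(1+O\Big(\frac{\ln q}q\Big)\Big)\,q^{1-r} $$
uniformly in $r\ge2$, and the polynomial method gives the correct leading
constant for large fields.

The corollary also applies to ordinary Kakeya sets. For $r=1$ it yields
  $$ \frac q{2-1/q}\le\lim_{n\to\infty}\kap_q(n,1)^{1/n}
        \le\frac q{2^{1-1/q}}, $$
the left inequality being \eqref{e:KLSS}. The upper bounds recorded in
\cite{KLSS} are $q/2^{2/q}$ in general, $(q+1)/2$ for odd $q$, and somewhat
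larger quantities than the latter for even $q$ (see also \cite{KMW}). Ours
equals the first of these for $q=3$ and is smaller than all of them for
$q\ge4$.

Theorem~\ref{t:entropy} is useful only when $n$ is much larger than $q^r$. Our
last construction loses a constant factor but works in every dimension.

\begin{theorem}\label{t:windows}
For all $n>r\ge1$ we have
  $$ D_q(n,r)\ge\frac1{18}\,(n-r)\,q^{1-r}. $$
\end{theorem}

Theorems~\ref{t:upper} and~\ref{t:windows} give \eqref{e:main1}. In particular,
for $n\ge2r$ the bound \eqref{e:KLSS} is sharp up to an absolute constant
factor. In the dual form, the result reads as follows.

\begin{corollary}\label{c:dual}
For $1\le c<n$ we have
  $$ \frac1{29}\min\{q^n,cq^{c+1}\}\le\beta_q(n,c)\le\min\{q^n,11cq^{c+1}\}. $$
\end{corollary}

\section{Proofs, I: non-existence results}\label{s:proofsI}

We use the elementary inequalities
\begin{equation}\label{e:exp}
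  e^x-1\le(e-1)x,\qquad 1-e^{-x}\ge(1-1/e)x\qquad(0\le x\le1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Write $c:=n-r$ and $D:=D_q(n,r)$. If $r\le c+1$, then $n\le3c$, and
\eqref{e:KLSS} gives $D\le3cq^{1-r}$. Assume therefore that $r\ge c+2$, and put
$j:=r-c-2$.

Let $B$ be the complement of a smallest Kakeya set of rank $r$. Its density is
$\alpha=1-e^{-D}$, and we may assume $\alpha>0$. A fixed non-zero vector lies
in a random $j$-dimensional subspace with probability at most $q^{j-n}$. Hence
there is a $j$-dimensional subspace $U$ for which the number of pairs
$(b,b')\in B^2$ with $b-b'\in U$ is at most
  $$ |B|+|B|^2q^{j-n}=|B|(1+\alpha q^j). $$
By the Cauchy--Schwarz inequality, the image $B'$ of $B$ in $\F_q^n/U$ has at
least $|B|/(1+\alpha q^j)$ elements. The complement of $B'$ thus has density at
most $1/(1+\alpha q^j)$.

Every subspace of dimension at most $r$ containing $U$ has a coset that avoids
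$B$, and the image of this coset avoids $B'$. So the complement of $B'$ is a
Kakeya set of rank $r-j=c+2$ in a space of dimension $n-j=2c+2$. By
\eqref{e:KLSS},
  $$ \ln(1+\alpha q^j)\le(2c+2)q^{-c-1}. $$
The right-hand side is at most $1$, and at most $4cq^{-c-1}$. Since
$c+1+j=r-1$, the first inequality in \eqref{e:exp} gives
  $$ \alpha\le4(e-1)\,c\,q^{1-r}. $$
Finally, $r\ge3$ and $n\le2r-2$, so \eqref{e:KLSS} shows that
$D\le(2r-2)2^{1-r}\le1$. The second inequality in \eqref{e:exp} now yields
  $$ D\le\frac\alpha{1-1/e}\le4e\,c\,q^{1-r}<11\,c\,q^{1-r}. $$
The estimate for $\beta_q(n,c)$ follows from \eqref{e:dual} and
$1-e^{-D}\le D$.
\end{proof}

\section{Proofs, II: constructions}\label{s:proofsII}

For Theorem~\ref{t:binary-upper} we write $R:=2^r$ and $V_0:=\F_2^{5R}$, noting
that $r\le R/2$. We need two facts about $V_0$.

\medskip\noindent
{\bf Fact 1.} There is a coloring $\chi\colon V_0\to\{1,\ldots,R\}$ such that
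every $r$-dimensional subspace has a coset on which $\chi$ is a bijection.

\smallskip
Indeed, a uniformly random coloring is a bijection on a given coset with
probability $R!/R^R>e^{-R}>2^{-3R/2}$. A given subspace has
$2^{5R-r}\ge2^{9R/2}$ cosets, and these are colored independently. It therefore
has no suitable coset with probability at most $\exp(-2^{3R})$. There are at
most $2^{5Rr}$ subspaces, and $5Rr<2^{3R}$.

\medskip\noindent
{\bf Fact 2.} There is a Kakeya set $A\seq V_0$ of rank $r-1$ and density at
most $2^{-6}$.

\smallskip
To see this, put each point in $A$ independently with probability $2^{-7}$. An
$(r-1)$-dimensional subspace has at least $2^{9R/2+1}$ cosets, each contained
in $A$ with probability $2^{-7R/2}$. None of them is contained in $A$ with
probability at most $\exp(-2^{R+1})$. There are at most $2^{5R(r-1)}$ such
subspaces, and $5R(r-1)+1\le2^{R+1}$. So $A$ fails to be a Kakeya set with
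probability less than $1/2$. By Markov's inequality, its density exceeds
$2^{-6}$ with probability at most $1/2$.

\begin{proof}[Proof of Theorem \ref{t:binary-upper}]
We show by induction on $n$ that $\F_2^n$ contains a Kakeya set of rank $r$ and
density at most $128\cdot2^{-n/R}$. For $n<5R$ the whole space will do.

For $n\ge5R$ write $\F_2^n=V_0\oplus V'$, and let $K'\seq V'$ be given by the
induction hypothesis. Split the coordinates of $V'$ into $R$ blocks of size
$m:=\lfloor(n-5R)/R\rfloor$ and a remainder. For $z\in V'$ let
$z_1,\ldots,z_R$ be its components in these blocks. Put
  $$ K:=\{(v,z)\in V_0\oplus V'\colon z_{\chi(v)}=0\}\ \cup\ (A\times K'). $$
The density of $K$ is at most
  $$ 2^{-m}+2^{-6}\cdot128\cdot2^{-(n-5R)/R}
        \le64\cdot2^{-n/R}+64\cdot2^{-n/R}. $$

Let $\dim W\le r$, and let $U$ be the projection of $W$ to $V_0$. If
$\dim U\le r-1$, then a translate of $W$ lies in $A\times K'$. Otherwise
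$W=\{(u,Lu)\colon u\in U\}$ for a linear map $L\colon U\to V'$. By Fact~1 we
can choose $v\in V_0$ and list $U=\{u_1,\ldots,u_R\}$ so that $\chi(v+u_i)=i$.
Take $x\in V'$ with $x_i=-(Lu_i)_i$ for all $i$. Then the point
$(v+u_i,x+Lu_i)$ has color $i$ and vanishes on the $i$th block. Hence
$(v,x)+W\seq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entropy}]
Let $m$ be the largest multiple of $q^j$ with $q^rm\le n$. We may assume $m>0$.
Call an $m\times j$ matrix \emph{balanced} if each vector of $\F_q^j$ occurs
exactly $m/q^j$ times among its rows. There are at most $(m+1)^{q^j}$ possible
lists of row frequencies, and the balanced list has the largest multinomial
coefficient. So the proportion of balanced matrices is at least
$\rho:=(m+1)^{-q^j}$.

For $u\in\F_q^j$, let $T_u$ be the set of vectors in $\F_q^m$ in which each
$z\in\F_q$ occurs exactly $m\mu_u(z)$ times. Every vector of $T_u$ has
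probability $e^{-mH(\mu_u)}$ under the product measure $\mu_u^m$, whence
  $$ |T_u|\le e^{mH(\mu_u)}. $$
If $Y$ is balanced with rows $y_1,\ldots,y_m$, and
$x:=(g(y_1),\ldots,g(y_m))$, then $x+Yu\in T_u$ for every $u$.

Put $t:=\lfloor\rho^{-1}mj\ln q\rfloor+1$, and choose $m\times j$ matrices
$S_1,\ldots,S_t$ independently and uniformly. For a fixed $Y$, the probability
that no $Y+S_i$ is balanced is at most $e^{-\rho t}<q^{-mj}$. We can therefore
fix the $S_i$ so that for every $Y$, some $Y+S_i$ is balanced. For this $i$
there is $x$ with $x+Yu\in T_u-S_iu$ for all $u$. Thus the sets
  $$ K_u:=\bigcup_{i=1}^t(T_u-S_iu) $$
form a Kakeya family. By Lemma~\ref{l:sum},
  $$ D_q(n,r)\ge m\Delta(g)-q^j\ln t-r\ln q. $$
It remains to note that $m=q^{-r}n-O_{q,r}(1)$ and $\ln t=O_{q,r}(\ln n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:exponent}]
We use the identity $\ln q-H(\mu)=\sum_z\mu(z)\ln(q\mu(z))$.

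First take $j=1$ and $g(y)=y^2$. If $q$ is odd, then for every $u$ the function
$y^2+uy$ takes one value once and $(q-1)/2$ values twice. Each of the $q$ terms
of $\Delta(g)$ then equals $(1-1/q)\ln2$. If $q$ is even, the function is a
bijection for $u=0$, and is two-to-one for each of the $q-1$ other values of
$u$. In both cases $\Delta(g)=(q-1)\ln2$, which proves \eqref{e:square}.

Next take $j=2$, identify $\F_q^2$ with $\F_{q^2}$, and let $g(y)=y^{q+1}$ be
the norm. Every $\F_q$-linear form on $\F_{q^2}$ can be written as
$y\mapsto w^qy+wy^q$ with $w\in\F_{q^2}$, and
  $$ g(y)+w^qy+wy^q=g(y+w)-g(w). $$
So each $\mu_u$ is a translate of the distribution of the norm. It gives mass
$1/q^2$ to one element and mass $(q+1)/q^2$ to each of the other $q-1$.
Summing over the $q^2$ values of $u$, we get
  $$ \Delta(g)=(q^2-1)\ln(1+1/q)-\ln q. $$
Since $\ln(1+1/q)>1/(q+1)$, this proves \eqref{e:norm}.
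\end{proof}

In the proof of Theorem~\ref{t:windows} the blocks are planes, and a block is
restricted only where a window of $r-1$ selector coordinates vanishes. On a
typical $r$-flat this happens along a line, which a planar Kakeya set can
accommodate. The next lemma disposes of all the atypical windows at once, and
so allows the windows to overlap.

\begin{lemma}\label{l:interval}
For every subspace $U\le\F_q^M$ there is $x\in\F_q^M$ with the following
property. If $I\seq\{1,\ldots,M\}$ is an interval and the coordinate projection
$U\to\F_q^I$ is not onto, then no vector of $x+U$ vanishes on $I$.
\end{lemma}

\begin{proof}
Consider the non-zero linear forms vanishing on $U$. Say that such a form
\emph{starts} at its first non-zero coefficient and \emph{ends} at its last
one. For each position $k$ at which some form ends, let $\lambda_k$ be a form
that ends at $k$ and starts as late as possible. The $\lambda_k$ have distinct
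ends, so they are linearly independent. Choose $x$ with $\lambda_k(x)=1$ for
all these $k$.

If $U\to\F_q^I$ is not onto, then some non-zero form vanishing on $U$ is
supported on $I$. Suppose that it ends at $k$. As $I$ is an interval,
$\lambda_k$ is supported on $I$ too. Since $\lambda_k$ equals $1$ on all of
$x+U$, no vector of $x+U$ vanishes on $I$.
\end{proof}

We also need Janson's inequality \cite[Theorem~8.1.1]{AS}. Let the elements of
a finite set be selected independently, and let $E_i$ be the event that all
elements of a given subset $A_i$ are selected. Then
\begin{equation}\label{e:janson}
  \Pr(\text{no $E_i$ occurs})\le e^{-\nu+\tau/2},
\end{equation}
where $\nu=\sum_i\Pr(E_i)$, and $\tau$ is the sum of $\Pr(E_i\cap E_k)$ over
the ordered pairs $i\ne k$ with $A_i\cap A_k\ne\varnothing$.

\begin{proof}[Proof of Theorem \ref{t:windows}]
The set
  $$ P:=\{(t,y^2+ty)\colon t,y\in\F_q\}\cup(\{0\}\times\F_q) $$
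contains a line in every direction of $\F_q^2$. It misses $\lfloor q/2\rfloor$
points in each column $t\ne0$. The density $\theta$ of its complement therefore
satisfies
\begin{equation}\label{e:theta}
  \frac29\le\theta=\frac{(q-1)\lfloor q/2\rfloor}{q^2}\le\frac{q-1}{2q}.
\end{equation}

Put $N:=\lfloor(n-r+2)/3\rfloor$ and $M:=N+r-2$. Then $N\ge(n-r)/3$ and
$M+2N\le n$, so by monotonicity we may work in
$V:=\F_q^M\oplus(\F_q^2)^N$. Write the vectors of $V$ as
$z=(z_0,z_1,\ldots,z_N)$, with $z_0\in\F_q^M$ and $z_i\in\F_q^2$ for $i\ge1$.
For $1\le i\le N$ let $I_i:=\{i,\ldots,i+r-2\}$, a window of $r-1$ coordinates
of $\F_q^M$ (empty if $r=1$). Define
  $$ K:=\{z\in V\colon z_i\in P\text{ for every $i\in[1,N]$ such that $z_0$
                              vanishes on $I_i$}\}. $$

We check that $K$ is a Kakeya set of rank $r$. Let $\dim W\le r$, let $U$ be
the projection of $W$ to $\F_q^M$, and choose $x_0\in\F_q^M$ by
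Lemma~\ref{l:interval}. For $1\le i\le N$ put
  $$ W_i:=\{w\in W\colon x_0+w_0\text{ vanishes on }I_i\}. $$
If $U\to\F_q^{I_i}$ is not onto, then $W_i$ is empty. If it is onto, then $W_i$
is a flat of dimension $\dim W-(r-1)\le1$. In either case the set
$\{w_i\colon w\in W_i\}$ lies on a line in $\F_q^2$, and some $x_i\in\F_q^2$
translates it into $P$. Then $(x_0,x_1,\ldots,x_N)+W\seq K$.

To estimate the density of $K$, take $z\in V$ uniformly at random. Select a
coordinate of $\F_q^M$ if $z_0$ vanishes there, and select the $i$th plane if
$z_i\notin P$. Let $A_i$ consist of the window $I_i$ and the $i$th plane. Then
$z\in K$ exactly when no event $E_i$ occurs, and $\nu=N\theta q^{1-r}$. If the
windows $I_i$ and $I_k$ overlap and $|i-k|=d\ge1$, then
$\Pr(E_i\cap E_k)=\theta^2q^{1-r-d}$. By \eqref{e:theta},
  $$ \tau\le2N\theta^2q^{1-r}\sum_{d\ge1}q^{-d}
       =\frac{2\theta}{q-1}\,\nu\le\frac\nu2. $$
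Now \eqref{e:janson} and \eqref{e:theta} give
  $$ D_q(n,r)\ge\frac34\,\nu\ge\frac16\,Nq^{1-r}
        \ge\frac1{18}\,(n-r)\,q^{1-r}. \qedhere $$
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dual}]
The upper bound is contained in Theorem~\ref{t:upper}. For the lower bound put
$D:=D_q(n,n-c)$. By \eqref{e:dual}, \eqref{e:exp}, and
Theorem~\ref{t:windows},
  $$ \beta_q(n,c)=(1-e^{-D})q^n\ge(1-1/e)\min\{1,D\}\,q^n
       \ge\frac{1-1/e}{18}\min\{q^n,cq^{c+1}\}, $$
and $(1-1/e)/18>1/29$.
\end{proof}

\end{document}
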